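# Exact results for the $t_{2g}$ bands of the pyrochlore metals Cd$_2$Os$_2$O$_7$ and Cd$_2$Re$_2$O$_7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $t_{2g}$ bands of pyrochlore Cd$_2$Os$_2$O$_7$ and Cd$_2$Re$_2$O$_7$ are treated analytically. For any hopping range and any spin-orbit strength, a direct gap at half filling in the paramagnet is shown to carry the indices $(1;000)$ of a strong topological insulator. This corrects the published LSDA+$U$ assignment for Cd$_2$Os$_2$O$_7$ and makes a band inversion compulsory on the way to an ordinary magnetic insulator. In an explicit parameter range the pseudogap of Cd$_2$Re$_2$O$_7$ has $Z_4$ index 2. The dominant oxygen-mediated hopping, $t$, separates into kagome planes. For this hopping we solve the magnetic metal-insulator transition for every $\mathbf q=0$ arrangement of equal moments. The exchange field $h$ needed for an insulator is at least $3t/2$, and only the tetrahedral, all-in–all-out arrangement attains the minimum. Collinear antiferromagnetism needs $2t$. The all-in–all-out gap is exactly $2h-3t$ for $3t/2\le h<9t/2$. Its leading corrections from spin-orbit coupling, the trigonal field and interplane hopping are obtained in closed form.

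## I. Introduction

In $5d$ oxides, hopping, exchange and spin-orbit coupling are of similar size, and a metal can become an insulator with no change of unit cell. Density functional calculations describe such transitions one compound at a time. They do not easily show which features are forced by the lattice and which depend on details.

Cd$_2$Os$_2$O$_7$ ($5d^3$) has a continuous metal-insulator transition near 227 K [1]. The transition is accompanied by $\mathbf q=0$ all-in–all-out (AIAO) order, in which the four moments of each Os tetrahedron point along the local threefold axes [2]. Its neighbor Cd$_2$Re$_2$O$_7$ ($5d^2$) stays metallic and superconducts near 1 K [3].

Singh, Blaha, Schwarz and Sofo [4] found that both compounds have an isolated manifold of twelve $t_{2g}$ bands and are semimetals once spin-orbit coupling is included. The pseudogap follows the sixth band for Os and the fourth for Re. They speculated that noncollinear order of the AIAO type might open a true gap where collinear order did not.

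The LSDA+$U$ study of Shinaoka, Miyake and Ishibashi [5] confirmed that AIAO order gives an insulator. They obtained a direct gap of about 35 meV in the paramagnet. This gap closes near $U=0.9$ eV, where the parity product at L changes sign, and a Lifshitz transition to the insulator follows near 1.2 eV. They classed all three phases as $Z_2$ trivial and left the nature of the band inversion open. Hiroi and co-workers [6] later suggested that the compound is an axion insulator without Weyl features.

Here we determine the topology of these gaps and give an exact solution of the magnetic transition, at two levels of generality. The parity results hold for any smooth Bloch Hamiltonian built on six $t_{2g}$ spin-orbitals per metal site, each even under inversion through its site. The filled bands below this manifold are taken to be those of closed-shell ions, as in Ref. [4], and contribute nothing to the indices. The thresholds and gaps are derived for the nearest neighbor model of Pesin and Balents [7], with a trigonal field and an exchange field added.

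Several ingredients are known. The indices $(1;000)$ were found for particular pyrochlore hopping models in Refs. [8,9], and parity counts have been applied to the iridates [10]. Numerical catalogues evaluate such indices compound by compound [11]. Chern and Batista [12] obtained AIAO order from a weakly coupled $t_{2g}$ double exchange model. Kagome flat bands [13], kagome electrons in canted exchange fields [14], and levels pinned at the exchange energy [15] are also familiar. To our knowledge, the parameter-free relation (5), the threshold (9) with its unique minimizer, and the gap formulas (10) and (15) are new.

## II. Band Structure

Let $\mathbf n_0=(1,1,1)$, $\mathbf n_1=(1,-1,-1)$, $\mathbf n_2=(-1,1,-1)$ and $\mathbf n_3=(-1,-1,1)$. The sites of one tetrahedron are at $\mathbf r_\mu=a\mathbf n_\mu/8$. We take regular octahedra, $x=5/16$, close to the values 0.319 and 0.316 of Ref. [4]. The oxygen bridging sites $\mu$ and $\nu$ then lies, as seen from $\mu$, along

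$$\mathbf e_{\mu\nu}=\tfrac12\mathbf n_\nu-\tfrac16\mathbf n_\mu .$$

For fixed $\mu$ these three vectors are orthonormal.

Let $\{\mu,\nu,p,q\}=\{0,1,2,3\}$, and let $|\mu p\rangle$ be the orbital proportional to $(\mathbf r\cdot\mathbf e_{\mu\nu})(\mathbf r\cdot\mathbf e_{\mu q})$. On the bond $\mu\nu$ it couples only to the oxygen $p$ orbital along $\mathbf e_{\mu q}$. Eliminating the oxygen, with $t_0=V_{pd\pi}^2/(\epsilon_d-\epsilon_p)>0$, gives two hoppings:

$$
\begin{aligned}
|\mu p\rangle\leftrightarrow|\nu p\rangle:&\quad t=t_0\,\mathbf e_{\mu q}\cdot\mathbf e_{\nu q}=8t_0/9,\\
|\mu p\rangle\leftrightarrow|\nu q\rangle:&\quad t'=t_0\,\mathbf e_{\mu q}\cdot\mathbf e_{\nu p}=-t_0/9 .
\end{aligned}\tag{1}
$$

In the Bloch Hamiltonian each is multiplied by $2\cos(\phi_\mu-\phi_\nu)$, where $\phi_\mu=\mathbf k\cdot\mathbf r_\mu$. We treat $t$ and $t'$ as independent parameters.

The larger hopping conserves $p$. It connects the three sublattices $\mu\ne p$, which form the kagome planes normal to $\mathbf n_p$. We place the atomic level at $2t$ and add an exchange field $h>0$ along unit vectors $\mathbf s_\mu$. Then $H=\bigoplus_pH_p+V$, with

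$$H_p=t\,C^\dagger C-hS,\qquad S=\mathrm{diag}(\mathbf s_\mu\cdot\boldsymbol\sigma)_{\mu\neq p}.\tag{2}$$

Here $C$ is the $2\times3$ matrix with columns $(e^{i\phi_\mu},e^{-i\phi_\mu})^T$, times the identity in spin. The remainder $V$ consists of the hopping $t'$ and the on-site terms

$$\langle\mu p|V|\mu q\rangle=\frac{\Delta}{3}+\frac{i\lambda}{2}\,\boldsymbol\sigma\cdot(\mathbf e_{\mu p}\times\mathbf e_{\mu q}),\qquad p\ne q.\tag{3}$$

The trigonal splitting is $\Delta=\epsilon(a_{1g})-\epsilon(e_g')$. The spin-orbit term, with $\lambda\geq0$, puts $j=1/2$ at $\lambda$ and $j=3/2$ at $-\lambda/2$. Every term of $V$ changes $p$, and we call $V=0$ the kagome limit.

In that limit, with $h=0$, each plane has the spin-degenerate bands

$$0,\qquad t(3\pm|f|),\qquad f=\sum_{\mu\ne p}z_\mu,\qquad z_\mu=e^{2i\phi_\mu}.$$

There are thus four flat bands, which are exactly filled at $d^2$. The next bands rise from them as $ta^2k_\perp^2/8$, with $\mathbf k_\perp$ normal to $\mathbf n_p$. This accounts for the very heavy holes and lighter electrons of Cd$_2$Re$_2$O$_7$. For orientation, $t\approx0.45$ eV roughly matches the 2.85 eV width reported for the Os compound. It gives a direction-averaged electron mass near 1.0, against the 1.2 found for Re in Ref. [4].

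We now drop the restriction to this model. Number the levels $E_1\le\dots\le E_{24}$, counting spin. Suppose that with $d$ electrons per site there is a direct gap, $E_{4d}(\mathbf k)<E_{4d+1}(\mathbf k)$ for all $\mathbf k$. Assume inversion symmetry and the three twofold rotations about the cubic axes through a tetrahedron center. Both the paramagnet and the AIAO state have these symmetries.

Let $N_-$ be the number of odd states among the lowest $4d$, summed over the eight time-reversal invariant momenta. We use three published results.

- If the Chern numbers vanish, the axion angle is $\theta=\pi N_-/2$ modulo $2\pi$ [16].
- With time reversal, the strong index is $N_-/2$ modulo 2. Each weak index is the same count restricted to four of the momenta, specified below [17].
- With time reversal, $\kappa=\frac14\sum(n_+-n_-)$ modulo 4 vanishes for every atomic insulator. Here $n_\pm$ count the even and odd states at each of the eight momenta [18].

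Put the origin at a site of sublattice 0. The others then lie at $\mathbf a_j/2$, where the $\mathbf a_j$ are primitive vectors. At $\mathbf k=\frac12\sum_j m_j\mathbf b_j$, every Bloch state on sublattice $\mu$ has parity $(-1)^{m_\mu}$, with $m_0=0$.

At $\Gamma$ all states are even. At each X two sublattices are even and two are odd. A twofold rotation exchanges the two pairs and leaves X invariant, so the two parity blocks have the same spectrum. Hence $2d$ of the lowest $4d$ states are odd.

At the point $\mathrm L_\mu\parallel\mathbf n_\mu$, sublattice $\mu$ has the opposite parity to the other three and decouples from them. Let $P$ be the number of the lowest $4d$ states that lie on this minority sublattice. The rotations make $P$ the same at all four L points. The number of odd states is $P$ at $\mathrm L_1,\mathrm L_2,\mathrm L_3$ and $4d-P$ at $\mathrm L_0$. Therefore

$$N_-=6d+3P+(4d-P)=10d+2P.\tag{4}$$

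The Chern vector is invariant under three perpendicular twofold rotations, so it vanishes. We obtain

$$\boxed{\ \theta=\pi(d+P)\ \ (\mathrm{mod}\ 2\pi)\ }\tag{5}$$

and, with time reversal, $\kappa=3d-P$ modulo 4.

In the paramagnet Kramers degeneracy makes $P$ even. The weak index $\nu_j$ involves the momenta with $m_j=1$, which are two X points, $\mathrm L_j$ and $\mathrm L_0$. These contain $4d$ odd Kramers pairs, an even number. *A direct gap of the paramagnet therefore has indices $(1;000)$ at $d=1,3,5$ and $(0;000)$ at $d=2,4$, whatever the hoppings, crystal field and spin-orbit coupling.*

The direct gap of paramagnetic Cd$_2$Os$_2$O$_7$ found in Refs. [4,5] is thus that of a strong topological insulator. The trivial index assigned to this phase in Ref. [5] is incompatible with an isolated $t_{2g}$ manifold lying above closed-shell bands.

For Cd$_2$Re$_2$O$_7$ we need $P$, and return to the nearest neighbor model with $h=0$. The minority block at L is then just the on-site Hamiltonian. In the kagome limit its three Kramers pairs lie at $2t$. The majority block has five pairs at 0, three at $4t$ and one at $6t$.

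The spectrum of the on-site term (3) has width at most $3\lambda/2+|\Delta|$. The hopping $t'$ links the twelve orbitals into three rings of four. Removing the minority site leaves three chains of three, with links $\pm2t'$ and norm $2\sqrt2|t'|$. By Weyl's eigenvalue inequalities, the order of the majority and minority groups is unchanged if

$$\tfrac32\lambda+|\Delta|+2\sqrt2\,|t'|<2t.\tag{6}$$

With $t=0.45$ eV, $t'=-t/8$ and a typical $\lambda=0.35$ eV, this holds for $|\Delta|<0.2$ eV.

Under condition (6), $P=0$ at $d=2$. *A direct gap above the fourth band then has $\kappa=2$.* Its $Z_2$ indices vanish, but the bands below it are not those of any atomic insulator. This value of $\kappa$ indicates a higher-order topological phase [18]. At $d=3$ the same condition gives $P=2$.

## III. Magnetism in Cd$_2$Os$_2$O$_7$

Any $\mathbf q=0$ arrangement of moments preserves inversion. When $h$ is very large, three states are filled on each site. Three sublattices are odd at four momenta each, so $N_-=36\equiv0$ modulo 4. By Eq. (4) the paramagnet has $N_-\equiv2$. Since $N_-$ cannot change while the direct gap is open, *every $\mathbf q=0$ order must close the direct gap before it saturates.*

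For AIAO order Eq. (5) says more. If the band overlap is removed with the direct gap open throughout, the result is an axion insulator. An ordinary insulator requires $P$ to become odd through an exchange of parities at L. The parity product at L is $(-1)^P$, so the sign change seen in Ref. [5] is this exchange. The insulator of that calculation has $\theta=0$, which does not support the axion assignment of Ref. [6].

The exchange is accompanied by band touchings away from L. Suppose that only $E_{12}$ and $E_{13}$ meet there, at $h=h_L$, with opposite parities and different slopes. At $\mathbf k=\mathrm L+\boldsymbol\delta$ they are described by $g_0+\mathbf g\cdot\boldsymbol\tau$, where $\tau_z$ is the parity. Inversion makes $g_z$ even and $g_x,g_y$ odd in $\boldsymbol\delta$. Since $\partial_hg_z\ne0$, the equation $g_z=0$ defines a continuous even function $h(\boldsymbol\delta)$.

Evaluated at $h(\boldsymbol\delta)$, the pair $(g_x,g_y)$ is an odd map from each small sphere about L into the plane. It has a zero by the Borsuk–Ulam theorem. Twofold nodes therefore occur at every small distance from L, for fields near $h_L$. Generically they are Weyl points, as in the iridates [10].

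We next ask which spin arrangement produces a true gap most easily, and answer this exactly in the kagome limit. Let $\epsilon_1\le\dots\le\epsilon_6$ be the levels of $H_p$. Let $\Pi=(1+S)/2$ project on spins parallel to the local field, so that

$$H_p-h=tC^\dagger C-2h\Pi .$$

This operator is nonnegative on the three antiparallel states, so $\epsilon_4\ge h$ everywhere. At $\Gamma$ the kernel of $C$ is four dimensional and $H_p\le h$ on it, so $\epsilon_4=h$ there. A gap at half filling must therefore lie below $h$, with three levels of each plane beneath it. The system is insulating if and only if $\epsilon_3<h$ for all $\mathbf k$ and $p$.

Now $\epsilon_3<h$ means that $H_p-h$ is negative on a three dimensional subspace. Such a subspace contains no antiparallel vector, so it is a graph over the parallel states. The condition is thus

$$t\min_y\|C(x+y)\|^2<2h\|x\|^2$$

for every nonzero parallel $x$, where $y$ runs over the antiparallel states. The minimum is the squared length of the projection of $Cx$ on

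$$K=\{\eta:\ C^\dagger\eta\ \text{is parallel}\},$$

which is the orthogonal complement of all the $Cy$. Taking adjoints, the condition becomes $t\|C^\dagger\eta\|^2<2h$ for all unit vectors $\eta\in K$.

Write $\eta=(\eta_1,\eta_2)$ in terms of two spinors. Let $A$ be the $2\times2$ matrix with columns $(\eta_1+\eta_2)/\sqrt2$ and $-i(\eta_1-\eta_2)/\sqrt2$. Then $\mathrm{tr}\,A^\dagger A=1$ and

$$(C^\dagger\eta)_\mu=\sqrt2\,Aw_\mu,\qquad w_\mu=(\cos\phi_\mu,\sin\phi_\mu)^T.$$

The three angles $\phi_\mu$ vary independently with $\mathbf k$. Hence the insulator exists precisely for $h>h_c=\max_ph_p$, where

$$h_p=t\max\Big\{\sum_{\mu\ne p}|Aw_\mu|^2:\ \mathrm{tr}\,A^\dagger A=1,\ \ Aw_\mu\in\mathbb C\,\xi_\mu\Big\}.\tag{7}$$

Here $\xi_\mu$ is the unit spinor along $\mathbf s_\mu$. The maximum is over $A$ and real unit vectors $w_\mu$, and is attained by compactness.

Two bounds follow at once. If two of the three spins coincide, take $A$ of rank one with range along their spinor. Choose their two $w_\mu$ normal to the kernel of $A$ and the third in it. This gives $h_p\ge2t$. In general $\|C^\dagger\eta\|^2\le\|C\Pi C^\dagger\|$ for unit $\eta\in K$. Each of the two rows of $C$ contributes at most $\|\sum_\mu|\xi_\mu\rangle\langle\xi_\mu|\,\|$ to this norm, so

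$$h_p\le\frac t2\Big(3+\Big|\sum_{\mu\ne p}\mathbf s_\mu\Big|\Big).\tag{8}$$

The collinear two-up, two-down state of Ref. [4] therefore has $h_c=2t$ exactly.

Suppose instead that the three spins are distinct. If $A$ has rank one, at most one $Aw_\mu$ is nonzero and the sum in Eq. (7) is at most 1. This is less than the value found below, so we may take $A$ invertible.

The tips of the spins lie on a circle. Choose the spin axis through its center, so that they have a common polar angle $0<\beta<\pi$ and azimuths $\alpha_\mu$. Then $\xi_\mu=Zv_\mu$, with

$$v_\mu=\begin{pmatrix}\cos\frac{\alpha_\mu}2\\ \sin\frac{\alpha_\mu}2\end{pmatrix},\qquad Z=\begin{pmatrix}\cos\frac\beta2&-i\cos\frac\beta2\\ \sin\frac\beta2&i\sin\frac\beta2\end{pmatrix}.$$

The matrix $Z$ is invertible and preserves the length of real vectors. The matrix $A'=Z^{-1}A$ takes three distinct real directions to three distinct real directions. These data fix it up to a scalar, so it is real after removal of a phase.

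Conversely, any real invertible $A'$ with $\mathrm{tr}\,A'A'^T=1$ is allowed, with $w_\mu\propto A'^{-1}v_\mu$. Writing

$$A'A'^T=\frac12\begin{pmatrix}1+\rho_1&\rho_2\\ \rho_2&1-\rho_1\end{pmatrix},\qquad \rho=|\boldsymbol\rho|<1,$$

and using $|Aw_\mu|^{-2}=v_\mu^T(A'A'^T)^{-1}v_\mu$, we find

$$\boxed{\ h_p=\frac t2\max_{\rho<1}R(\boldsymbol\rho),\qquad R=\sum_{\mu\ne p}\frac{1-\rho^2}{1-\boldsymbol\rho\cdot\mathbf m_\mu}\ }\tag{9}$$

where $\mathbf m_\mu=(\cos\alpha_\mu,\sin\alpha_\mu)$. The threshold depends only on the shape of the triangle formed by the three spin tips.

Since $R(0)=3$, we always have $h_p\ge3t/2$. The gradient at the origin is $\sum\mathbf m_\mu$, so the inequality is strict unless the triangle is equilateral. In the equilateral case, with $\psi$ the angle between $\boldsymbol\rho$ and one $\mathbf m_\mu$,

$$R=\frac{3(1-\rho^2)(4-\rho^2)}{4-3\rho^2-\rho^3\cos3\psi}\le3-\frac{3\rho^2}{2+\rho}\le 3 .$$

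All four triangles are equilateral only if the spins form a regular tetrahedron. *Thus $h_c\ge3t/2$ for every $\mathbf q=0$ order, with equality if and only if the order is AIAO up to a global rotation or reversal of the spins.* In the kagome limit this proves the suggestion of Ref. [4] and shows that no other $\mathbf q=0$ arrangement does as well.

Other thresholds follow in the same way. For a right isosceles triangle,

$$R=3+\rho_2-\frac{2\rho_2^2}{1-\rho_1^2}-\frac{\rho_1^2}{1-\rho_2},$$

whose maximum is $25/8$. The two-in–two-out, three-in–one-out and coplanar $90^\circ$ states contain only right isosceles and equilateral triangles. All three have $h_c=25t/16$.

We now show that in the AIAO state the gap $G=\min E_{13}-\max E_{12}$ is

$$G=2h-3t\qquad\text{for }\ 3t/2\le h<9t/2.\tag{10}$$

Set $t=1$, $b=\epsilon^2-h^2$ and $Q(\epsilon)=\det(\epsilon-H_p)$. Since $(\epsilon+hS)^{-1}=(\epsilon-hS)/b$, we have

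$$bQ=\det[\,b-C(\epsilon-hS)C^\dagger\,].$$

Quantize spin along the unit vector $\sum_{\mu\ne p}\mathbf s_\mu$. Both diagonal blocks of this $4\times4$ matrix are $\mathrm{diag}(D_+,D_-)$, with $D_\pm=b-3\epsilon\pm h$. The upper off-diagonal block is $-F$, where

$$F=\begin{pmatrix}(\epsilon-h/3)f&-\frac{2\sqrt2}{3}hf_-\\ -\frac{2\sqrt2}{3}hf_+&(\epsilon+h/3)f\end{pmatrix},\qquad f_\pm=\sum_{\mu\neq p} z_\mu e^{\pm i\alpha_\mu}.$$

A common phase of the $z_\mu$ drops out, so we take their product to be 1 and write $f=re^{i\gamma}$, with $0\le r\le3$. Then $|f_+|^2+|f_-|^2=9-r^2$ and $f_+f_-=f^2-3f^*$. Expanding the determinant gives

$$
\begin{aligned}
bQ={}&D_+^2D_-^2-\tfrac89h^2D_+D_-(9-r^2)\\
&-r^2\big[D_-^2(\epsilon-h/3)^2+D_+^2(\epsilon+h/3)^2\big]+\big|bf^2+\tfrac83h^2f^*\big|^2 .
\end{aligned}\tag{11}
$$

At $f=0$ the roots are $3\pm h$ and $\frac32\pm\sqrt{9/4+h^2\pm h}$, with independent signs. For $h\ge3/2$, two lie below $3-h$ and three lie above $h$. Thus $\epsilon_3=3-h$ on the lines $f=0$.

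For general $f$, put $\epsilon=3-h$. Then $D_+=-2h$, $D_-=-4h$ and $b=3(3-2h)$, and Eq. (11) reduces to

$$Q(3-h)=\frac{r^2}{3}\Big[(2h-3)(4h^2-9r^2)-16h^2(3-r\cos3\gamma)\Big].\tag{12}$$

The bracket is negative for $3/2<h<9/2$. If $3r\ge2h$, neither term is positive and they do not vanish together. If $3r<2h$, multiply the three inequalities

$$2h-3<4h/3,\qquad 2h-3r<3(3-r),\qquad 2h+3r<4h,$$

which bound the first term by $16h^2(3-r)$.

So no level equals $3-h$ off the lines $f=0$, and an odd number of levels lie below it. Near those lines the number must be three. Their complement is connected, so it is three everywhere else. The valence band top is therefore $3-h$ and the conduction band bottom is $h$. This proves Eq. (10), the endpoint following by continuity.

We also need the location of the edges. The equality $\epsilon_4=h$ requires an antiparallel vector in the kernel of $C$. Three pairwise independent spinors obey a unique linear relation, so this happens only where the three $z_\mu$ are equal, on the line $\Gamma$–$\mathrm L_p$. The levels there are $\pm h$ and $3\pm\sqrt{9+h^2\pm2h}$, so the edge is simple. The valence edge is reached only at $f=0$. This remains true at $h=3/2$, where the bracket in Eq. (12) vanishes only on $\Gamma$–$\mathrm L_p$ and the level concerned is $\epsilon_4$.

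We now restore $t$ and $V$. The hopping $t'$ has norm at most $4|t'|$. For $h$ in the range of Eq. (10) and $V$ of any size, Weyl's inequalities give

$$G\ge2h-3t-\tfrac32\lambda-|\Delta|-8|t'|.\tag{13}$$

The leading correction for small $w=\lambda+|\Delta|+|t'|$ can be found exactly. As $w\to0$, the extrema of $E_{12}$ and $E_{13}$ approach the edge lines. Near those lines the problem reduces to the edge states with error $O(w^2)$, and the unperturbed dispersion only moves levels away from the gap. Up to $o(w)$, each edge therefore shifts by the extreme eigenvalue of $V$ among the edge states, taken over the edge lines.

Since $V$ changes $p$, this eigenvalue vanishes except where lines of different planes meet. Conduction lines meet only at $\Gamma$, where all four do. Valence lines of planes $p$ and $q$ meet where $z_p=z_q$, and no third one passes through that point. A conduction line and a valence line cannot meet, because two planes share two sublattices.

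At these intersections we may choose signs so that $\cos(\phi_\mu-\phi_\nu)$ has a single value $c$ on all bonds of the planes involved. It is $c=1$ at the conduction edge and $c=-1/2$ at the valence edge. Let $|\mu\rangle$ be the spinor along $\mathbf u_\mu$, with $\mathbf u_\mu=-\mathbf s_\mu$ for the conduction edge and $\mathbf u_\mu=\mathbf s_\mu$ for the valence edge. Let $[\mu\nu]$ be the determinant of two such spinors.

The edge state $\Psi_p$ has the following amplitudes on sites $\mu,\nu,q$:

$$\frac{1}{\sqrt2}\big([\nu q]\,|\mu\rangle,\ [q\mu]\,|\nu\rangle,\ [\mu\nu]\,|q\rangle\big).$$

These sum to zero, so $\Psi_p$ is an eigenstate with energy $h$ or $3t-h$. It is normalized because $|[\mu\nu]|^2=2/3$. The state $\Psi_q$ is obtained by replacing $q$ with $p$.

Let $\Pi_\mu=|\mu\rangle\langle\mu|$, and let $\chi_\mu=-\chi_\nu$ be the sign of $\mathbf u_\mu\cdot(\mathbf u_p\times\mathbf u_q)$. This triple product has magnitude $4/(3\sqrt3)$. Spinor algebra gives

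$$
\begin{gathered}
[ij]^*[kl]=\langle i|k\rangle\langle j|l\rangle-\langle i|l\rangle\langle j|k\rangle,\qquad
\{\Pi_\mu,\Pi_\nu\}=\Pi_\mu+\Pi_\nu-\tfrac23,\\
\langle q|\Pi_\mu|p\rangle=\frac{i\chi_\mu}{\sqrt3}\langle q|p\rangle,\qquad
\mathbf u_\mu\cdot(\mathbf e_{\mu p}\times\mathbf e_{\mu q})=\frac{\chi_\mu}{\sqrt3}.
\end{gathered}
$$

Site $\mu$ therefore contributes to $\langle\Psi_p|V|\Psi_q\rangle$ the amount

$$\frac12\Big(\frac\Delta3+\frac{i\lambda\chi_\mu}{2\sqrt3}\Big)\Big(1-\frac{i\chi_\nu}{\sqrt3}\Big)\langle q|p\rangle ,$$

and site $\nu$ contributes the same with $\mu$ and $\nu$ exchanged. The two $t'$ hoppings contribute

$$ct'\,\langle q|\big(\{\Pi_\mu,\Pi_\nu\}-\tfrac23\big)|p\rangle=-\tfrac43ct'\langle q|p\rangle .$$

The sum is

$$\langle\Psi_p|V|\Psi_q\rangle=\tfrac16(2\Delta-\lambda-8ct')\langle q|p\rangle,\qquad|\langle q|p\rangle|=1/\sqrt3.\tag{14}$$

The valence edge rises by the modulus of this element. At $\Gamma$ the twofold rotations anticommute, so the traceless $4\times4$ matrix has two doubly degenerate eigenvalues of opposite sign. From the trace of its square, their magnitude is $\sqrt3$ times the modulus of Eq. (14). Hence

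$$\boxed{\ G=2h-3t-\frac{|\lambda-2\Delta+8t'|}{6}-\frac{|\lambda-2\Delta-4t'|}{6\sqrt3}+o(w)\ }\tag{15}$$

The formula also covers $h=3t/2+O(w)$, because the edge states are purely parallel or antiparallel and a change of $h$ simply shifts them. With spin-orbit coupling alone, the gap opens at

$$h_c=\frac{3t}{2}+\frac{3+\sqrt3}{36}\,\lambda+o(\lambda).$$

Finally, the solution locates the compulsory inversion. At L the minority levels are $2t\pm h$, each threefold. One plane is on its line $\Gamma$–$\mathrm L_p$ and has the levels listed above. Each of the other three has majority levels $2t\pm\sqrt{4t^2+h^2\pm4th/\sqrt3}$.

Near $h=t$, nine majority levels lie below $t$ and the tenth equals $h$. The tenth crosses the minority level $2t-h$ at $h=t$, where $P$ changes from 2 to 3. In the insulator the gap lies between $2t-h$ and $2t+h$, so $P=3$ and $\theta=0$. This value persists for small $V$ by continuity. The inversion at $h=t$ thus precedes an indirect gap opening at $h=3t/2$, in the same order as the two events found numerically in Ref. [5].

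## IV. Summary, Discussion and Conclusions

The pseudogaps of Ref. [4] are topological. In Cd$_2$Os$_2$O$_7$ this follows from the electron count and the lattice alone. Any change that removes the band overlap while preserving time reversal and the direct gap must give a strong topological insulator. In Cd$_2$Re$_2$O$_7$ the pseudogap has $\kappa=2$ throughout the range (6).

For the AIAO state, Eq. (5) reduces the axion angle to a count at one L point. A pure Lifshitz transition would end in an axion insulator. The ordinary insulator can be reached only through a band inversion at L, which generically produces Weyl nodes. The same statements hold for any $d^3$ pyrochlore with an isolated $t_{2g}$ manifold.

The kagome limit gives an exact account of the transition itself. The threshold is known for every $\mathbf q=0$ order, AIAO order is the unique optimum, and its gap is known through first order in all the remaining terms of the model.

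These are one-electron results with a prescribed exchange field, and they do not determine which order has the lowest energy. The existence of the paramagnetic direct gap is taken from Refs. [4,5] and is not proved here. Magnetic cells larger than the primitive cell are not covered. At $h=0$ the kagome limit has a band overlap of at least $2t$, much more than the 0.12 eV calculated for Cd$_2$Os$_2$O$_7$ [6]. The value $3t/2$ should therefore not be read as a quantitative prediction for the compound. The topological conclusions for Cd$_2$Os$_2$O$_7$ do not depend on that limit.
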